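\documentclass[amsmath,amssymb,aps]{revtex4}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Exact correspondence between multilevel coherence and multipartite correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupling a $d$-level system to $d$ qubits turns its multilevel coherence into multipartite entanglement. Distance-based quantifiers of the output are known to be bounded by those of the input, and equality is known for the fidelity. In this paper, we prove equality for every state, every level and every contractive distance, for both producibility and separability. In particular, the recent inequalities for $\alpha$-affinity are all identities. We further construct one fixed channel that undoes the conversion and, for every $r\geq3$, sends all $(r+1)$-producible states to states of coherence number at most $r$. At these levels the two resources therefore have the same monotones and the same conversion rules on corresponding states. Finally, we determine exactly when such a channel exists, and show that for $d\geq3$ no exact isometric conversion uses fewer than $d+1$ parties.
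\end{abstract}

\maketitle

\section{Introduction}

The resource theory of coherence measures how far a state is from being a mixture of reference basis vectors \cite{Baumgratz,StreltsovRMP}. Multilevel coherence refines this question by asking how many basis vectors must be superposed to prepare the state \cite{Ringbauer,RegulaNJP}. Its quantifiers include the geometric measure \cite{RegulaNJP} and the generalized and standard robustness \cite{Ringbauer,RegulaJPA,Johnston}. Multipartite entanglement is graded in a similar way, by $k$-producibility and $k$-separability \cite{GuhneToth}.

Streltsov \textit{et al.} showed that incoherent operations turn coherence into bipartite entanglement \cite{StreltsovPRL}, and Killoran \textit{et al.} treated nonorthogonal classical states \cite{Killoran}. For ordinary coherence and maximally correlated outputs, the two resources are equal for R\'enyi relative entropies \cite{ZhuHayashi}, for convex-roof measures \cite{ZhuMa}, and for a wide class of distances when the state is pure or real \cite{Chen}. GHZ-type outputs were studied in \cite{Ren}; their entanglement depth does not record the number of superposed levels.

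A conversion that does record this number was found by Regula \textit{et al.} \cite{RegulaNJP}. It maps a qudit state $\rho$ to a state $\rho'$ of the qudit and $d$ qubits. They proved that, for any contractive distance, the $(k+1)$-partite entanglement of $\rho'$ is at most the $k$-level coherence of $\rho$, and they obtained equality for the fidelity. Hong \textit{et al.} \cite{Hong} introduced indicators based on $\alpha$-affinity and proved inequalities in the same direction for both producibility and separability (Theorem 3 of \cite{Hong}). To our knowledge, the reverse inequalities for a general distance have not been established, and the two resource theories have not been compared beyond the values of particular measures.

In this paper, we prove the reverse inequalities and then relate the two theories at the level of operations. Sections II--IV fix the distances, the coherence indicators and the correlation indicators. Section V proves equality for every contractive distance. Section VI constructs a fixed decoding channel, determines the levels at which one exists, and derives its consequences for state conversion and for arbitrary monotones. Section VII shows that the number of parties is optimal and that orthogonality of the reference states is necessary. Section VIII concludes.

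\section{$\alpha$-affinity and contractive distances}

All Hilbert spaces are finite dimensional, and a channel is a completely positive trace-preserving map. For $0<\alpha<1$, the $\alpha$-affinity of two states is $A_\alpha(\rho,\sigma)=\Tr(\rho^\alpha\sigma^{1-\alpha})$. We need two standard facts \cite{Petz,Hong}.

(A1) $0\leq A_\alpha(\rho,\sigma)\leq1$, and the value $1$ is reached only for $\rho=\sigma$.

(A2) $A_\alpha(\Lambda(\rho),\Lambda(\sigma))\geq A_\alpha(\rho,\sigma)$ for every channel $\Lambda$.

We call a function $D$ of two states, with values in $\mathbb{R}\cup\{+\infty\}$, a contractive distance if $D(\Lambda(\rho),\Lambda(\sigma))\leq D(\rho,\sigma)$ for every channel $\Lambda$. Nothing else, such as symmetry, convexity or continuity, is assumed. By (A2), both $1-A_\alpha$ and $1-A_\alpha^{1/\alpha}$ qualify. So do the trace distance, the infidelity, the relative entropy, the sandwiched R\'enyi divergences of order at least $1/2$, and the max-relative entropy, which yields the generalized robustness. For a set $F$ of states we write
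\begin{equation*}
D(\rho,F):=\inf_{\sigma\in F}D(\rho,\sigma).
\end{equation*}

\section{Quantification of multilevel coherence}

Let $H$ have the orthonormal basis $\{|i\rangle:i=0,1,\cdots,d-1\}$, with $d\geq2$. The coherence rank of a vector is the number of its nonzero coefficients. The set $I_r$ of states with coherence number at most $r$ is the convex hull of the pure states of coherence rank at most $r$, and $I_1\subsetneq I_2\subsetneq\cdots\subsetneq I_d$ \cite{Ringbauer}. The indicators of \cite{Hong} are
\begin{equation*}
\mathcal{C}_\alpha^{k}(\rho)=1-\max_{\sigma\in I_{k-1}}A_\alpha(\rho,\sigma),\qquad
\mathfrak{C}_\alpha^{k}(\rho)=1-\max_{\sigma\in I_{k-1}}\big[A_\alpha(\rho,\sigma)\big]^{\frac1\alpha}.
\end{equation*}
Thus our index $r$ corresponds to $k-1$ in that work.

A Hermitian matrix is called $r$-locally positive if all its principal submatrices of size at most $r$ are positive semidefinite. Separating a state from the closed convex cone generated by $I_r$ gives the following known criterion.

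\emph{Lemma 1.} (\cite{Ringbauer,Johnston}) A state $\sigma$ belongs to $I_r$ if and only if $\Tr(W\sigma)\geq0$ for every $r$-locally positive $W$.

\section{Quantification of multipartite correlation}

An $N$-partite pure state is $k$-separable if it factorizes into $k$ blocks of parties, and $k$-producible if it factorizes into blocks of at most $k$ parties. The convex hulls of these states are denoted by $S_k$ and $P_k$ \cite{GuhneToth}. In particular, $S_N=P_1$ is the set of fully separable states. The correlation indicators of \cite{Hong} are
\begin{equation*}
\begin{aligned}
\mathcal{S}_\alpha^k(\omega)&=1-\max_{\sigma\in S_k}A_\alpha(\omega,\sigma),&
\mathfrak{S}_\alpha^k(\omega)&=1-\max_{\sigma\in S_k}\big[A_\alpha(\omega,\sigma)\big]^{\frac1\alpha},\\
\widetilde{E}_\alpha^k(\omega)&=1-\max_{\sigma\in P_{k-1}}A_\alpha(\omega,\sigma),\qquad&
\widetilde{\mathcal{E}}_\alpha^k(\omega)&=1-\max_{\sigma\in P_{k-1}}\big[A_\alpha(\omega,\sigma)\big]^{\frac1\alpha}.
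\end{aligned}
\end{equation*}

Now take the $(d+1)$-partite space $H'=H\otimes(\mathbb{C}^2)^{\otimes d}$, with the qubits labelled $0,\cdots,d-1$. Let $\mathbf{0}$ be the zero string, and let $e_i$ be the string whose only $1$ is in position $i$. The conversion of \cite{RegulaNJP,Hong} prepares the qubits in $|\mathbf{0}\rangle$ and flips qubit $i$ when the qudit is in $|i\rangle$. It is the isometry
\begin{equation*}
V|i\rangle=|i,e_i\rangle,\qquad \rho'=\mathcal{V}(\rho):=V\rho V^\dagger.
\end{equation*}
We put $\Pi^\perp=\mathbf{1}-VV^\dagger$.

To treat both hierarchies together, let $Q_r$ be the convex hull of the pure states $|a\rangle|b\rangle$ in which $|a\rangle$ is a state of the qudit and a set $\Gamma$ of at most $r$ qubits, while $|b\rangle$ is any state of the remaining qubits $\bar\Gamma$. For $1\leq r\leq d$,
\begin{equation}\label{chain}
\mathcal{V}(I_r)\subseteq S_{d-r+1}\subseteq P_{r+1}\subseteq Q_r,\qquad \mathcal{V}(I_1)\subseteq S_{d+1}=P_1\subseteq Q_1.
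\end{equation}
Indeed, if $|\psi\rangle$ has coherence rank at most $r$, then $V|\psi\rangle$ leaves at least $d-r$ qubits in $|0\rangle$. Moreover, a partition of $d+1$ parties into $d-r+1$ blocks has no block larger than $r+1$. The other inclusions are immediate.

We call a set $F$ of states on $H'$ $r$-admissible if $S_{d-r+1}\subseteq F\subseteq Q_r$ when $r\geq2$, and if $S_{d+1}\subseteq F\subseteq Q_1$ when $r=1$. Both $S_{d-r+1}$ and $P_{r+1}$ are $r$-admissible, and every $r$-admissible set contains $\mathcal{V}(I_r)$.

\section{The equality of multilevel coherence indicators and multipartite correlation indicators}

Let $|\phi\rangle=|a\rangle|b\rangle$ be one of the pure states defining $Q_r$. With all strings restricted to the relevant qubits, put
\begin{equation*}
u_i=\langle i,e_i|a\rangle\quad(i\in\Gamma),\qquad u_j=\langle j,\mathbf{0}|a\rangle,\quad v_j=\langle e_j|b\rangle\quad(j\in\bar\Gamma),\qquad v_*=\langle\mathbf{0}|b\rangle.
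\end{equation*}
Then $|x\rangle=V^\dagger|\phi\rangle$ has the coefficients
\begin{equation}\label{coeff}
x_i=u_iv_*\quad(i\in\Gamma),\qquad x_j=u_jv_j\quad(j\in\bar\Gamma),
\end{equation}
and normalization gives
\begin{equation}\label{norm}
\sum_{i=0}^{d-1}|u_i|^2\leq1,\qquad |v_*|^2+\sum_{j\in\bar\Gamma}|v_j|^2\leq1.
\end{equation}
The vector $|x\rangle$ can have full coherence rank, so projecting onto the range of $V$ does not map free states to free states. It does so, however, up to an operator inequality.

\emph{Lemma 2.} For every $\omega\in Q_r$ there is a state $\delta\in I_r$ with $V^\dagger\omega V\leq\delta$.

\emph{Proof.} By convexity it suffices to take $\omega=|\phi\rangle\langle\phi|$ as above. Split $|x\rangle=\sum_n|y_n\rangle$ into its part on $\Gamma$ and its single components on $\bar\Gamma$, omitting zero terms. Each $|y_n\rangle$ has coherence rank at most $r$, and
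\begin{align}
\sum_n\|y_n\|&=|v_*|\Big(\sum_{i\in\Gamma}|u_i|^2\Big)^{\frac12}+\sum_{j\in\bar\Gamma}|v_j||u_j|\leq1,\label{L21}\\
|x\rangle\langle x|&\leq\Big(\sum_n\|y_n\|\Big)\sum_n\frac{|y_n\rangle\langle y_n|}{\|y_n\|}\leq\sum_n\frac{|y_n\rangle\langle y_n|}{\|y_n\|}.\label{L22}
\end{align}
Here, (\ref{L21}) follows from (\ref{norm}) and the Cauchy--Schwarz inequality. The first step of (\ref{L22}) is the Cauchy--Schwarz inequality for $\sum_n\langle z|y_n\rangle$ with an arbitrary $|z\rangle$, an estimate familiar from the robustness of pure states \cite{RegulaJPA}. The last operator in (\ref{L22}) has trace at most $1$, and adding a nonnegative multiple of $|0\rangle\langle0|$ gives $\delta$. $\square$

\emph{Theorem 1.} Let $1\leq r\leq d$, let $F$ be $r$-admissible, and let $D$ be a contractive distance. Then every state $\rho$ on $H$ satisfies
\begin{equation*}
D(\rho',F)=D(\rho,I_r).
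\end{equation*}

\emph{Proof.} Since $\mathcal{V}$ is a channel and $\mathcal{V}(I_r)\subseteq F$, we have $D(\rho',F)\leq D(\rho,I_r)$, as in \cite{RegulaNJP,Hong}.

For the converse, fix $\omega\in F$ and take $\delta$ from Lemma 2. The positive operator $\delta-V^\dagger\omega V$ has trace $q=\Tr(\Pi^\perp\omega)$, so it equals $q\tau$ for some state $\tau$. Define the channel
\begin{equation*}
\mathcal{R}_\omega(X)=V^\dagger XV+\Tr(\Pi^\perp X)\,\tau.
\end{equation*}
Then
\begin{align}
D(\rho',\omega)&\geq D\big(\mathcal{R}_\omega(\rho'),\mathcal{R}_\omega(\omega)\big)\label{T11}\\
&=D(\rho,\delta)\label{T12}\\
&\geq D(\rho,I_r).\nonumber
\end{align}
Here, inequality (\ref{T11}) is contractivity, and Eq. (\ref{T12}) holds because $\Pi^\perp\rho'=0$ and $V^\dagger\omega V+q\tau=\delta$. Taking the infimum over $\omega$ completes the proof. $\square$

The idea of letting the channel depend on the free state is due to Chen \textit{et al.} \cite{Chen}, who built a different channel for real bipartite states with positive partial transpose. The argument above also applies to their isometry $|i\rangle\mapsto|ii\rangle$ and separable states, because $\sum_i|\langle i|a\rangle\langle i|b\rangle|\leq1$ replaces (\ref{L21}). It needs no reality assumption.

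Choosing $D=1-A_\alpha$ and $D=1-A_\alpha^{1/\alpha}$ shows that all eight inequalities in Theorem 3 of \cite{Hong} are saturated by every state.

\emph{Corollary 1.} For $0<\alpha<1$, $2\leq k\leq d+1$ and any state $\rho$,
\begin{equation*}
\mathcal{C}_\alpha^k(\rho)=\mathcal{S}_\alpha^{d-k+2}(\rho')=\widetilde{E}_\alpha^{k+1}(\rho'),\qquad
\mathfrak{C}_\alpha^k(\rho)=\mathfrak{S}_\alpha^{d-k+2}(\rho')=\widetilde{\mathcal{E}}_\alpha^{k+1}(\rho').
\end{equation*}
In addition, $\mathcal{C}_\alpha^2(\rho)=\mathcal{S}_\alpha^{d+1}(\rho')=\widetilde{E}_\alpha^{2}(\rho')$ and $\mathfrak{C}_\alpha^2(\rho)=\mathfrak{S}_\alpha^{d+1}(\rho')=\widetilde{\mathcal{E}}_\alpha^{2}(\rho')$.

The elements of $I_r$ are the unit-trace sums of $\binom dr$ positive blocks of size $r$. For fixed $r$, Theorem 1 therefore replaces an optimization in dimension $d2^d$ by one with polynomially many variables.

\section{Decoding multipartite correlation with a fixed channel}

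The channel $\mathcal{R}_\omega$ changes with $\omega$. This is enough to compare distances, but not to compare operations, or quantities that involve two free states at once. We call a channel $\mathcal{D}$ from $H'$ to $H$ a decoder for an $r$-admissible set $F$ if
\begin{equation*}
\mathcal{D}(\rho')=\rho\quad\text{for all }\rho,\qquad\mathcal{D}(F)\subseteq I_r.
\end{equation*}
Our candidate is
\begin{equation}\label{decoder}
\mathcal{R}(X)=V^\dagger XV+\sum_{i=0}^{d-1}\sum_{z\neq e_i}\langle i,z|X|i,z\rangle\,|i\rangle\langle i|,
\end{equation}
where $z$ runs over binary strings of length $d$. To implement it, one repeats the controlled flips, measures the qubits, and dephases the qudit unless all outcomes are $0$.

\emph{Theorem 2.} Let $1\leq r\leq d-1$ and let $F$ be $r$-admissible.

(R1) If $r\geq3$, the channel (\ref{decoder}) is a decoder for $F$.

(R2) If $r=2$ and $d=3$, a decoder for $F$ exists.

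(R3) If $r=1$, or if $r=2$ and $d\geq4$, no decoder for $F$ exists.

The main step is the following matrix inequality, which is proved in Appendix A.

\emph{Lemma 3.} Let $r\geq3$, and let $Y$ be an $r$-locally positive matrix whose index set is split into $\Gamma$ and $\bar\Gamma$, with $|\Gamma|\leq r$. Put
\begin{equation*}
s=\sum_{i,l\in\Gamma}Y_{il},\qquad t=\sum_{i\in\Gamma}Y_{ii},\qquad\beta=\sum_{j\in\bar\Gamma}Y_{jj},\qquad g_j=\sum_{i\in\Gamma}Y_{ji}\quad(j\in\bar\Gamma).
\end{equation*}
Let $B$ be the $\bar\Gamma\times\bar\Gamma$ block of $Y$ with every diagonal entry replaced by $t+\beta$. Then
\begin{equation*}
G=\begin{pmatrix}s+\beta&g^\dagger\\ g&B\end{pmatrix}\geq0.
\end{equation*}

\emph{Proof of Theorem 2.} (R1) Clearly $\mathcal{R}(\rho')=\rho$. By convexity, it remains to show that $M=\mathcal{R}(|\phi\rangle\langle\phi|)$ lies in $I_r$ for $|\phi\rangle=|a\rangle|b\rangle$ as in Sec. V. For $i\neq l$ we have $M_{il}=x_i\bar x_l$. The entry $M_{ii}$ is the probability of finding the qudit in $|i\rangle$, so $M_{ii}\geq|u_i|^2$.

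Let $W$ be $r$-locally positive. Then so is the matrix $Y_{il}=\bar u_iW_{il}u_l$. Set $v_i=v_*$ for $i\in\Gamma$, and let $v$ be the column vector with entries $v_*$ and $v_j$, $j\in\bar\Gamma$. We obtain
\begin{align}
\Tr(WM)&\geq\sum_{i\neq l}\bar v_iY_{il}v_l+\Tr Y\label{T21}\\
&\geq\sum_{i\neq l}\bar v_iY_{il}v_l+(t+\beta)\|v\|^2\label{T22}\\
&=v^\dagger Gv\geq0.\label{T23}
\end{align}
Here, inequality (\ref{T21}) uses (\ref{coeff}) and $W_{ii}\geq0$. Inequality (\ref{T22}) uses (\ref{norm}) and $\Tr Y=t+\beta\geq0$. In (\ref{T23}) the coefficient of $|v_*|^2$ is $(s-t)+(t+\beta)$, and positivity is Lemma 3. Lemma 1 now gives $M\in I_r$.

Items (R2) and (R3) are proved in Appendices B and C. $\square$

A channel on $H$ that maps $I_r$ into itself is called $I_r$-preserving \cite{Ringbauer}, and $F$-preserving channels on $H'$ are defined likewise. For $r=d-1$, the set $P_d=S_2$ consists of the biseparable states, and the corresponding operations were studied in \cite{Contreras}. The standard robustness with respect to a set $F$ is
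\begin{equation*}
R^s(\rho,F)=\inf\{\lambda\geq0:\rho+\lambda\sigma_1=(1+\lambda)\sigma_2\text{ for some }\sigma_1,\sigma_2\in F\}.
\end{equation*}

\emph{Theorem 3.} Let $F$ be $r$-admissible, with $3\leq r\leq d-1$ or $(d,r)=(3,2)$, and let $\mathcal{D}$ be a decoder for $F$. Then the following properties hold.

(P1) An $I_r$-preserving channel maps $\rho$ to $\tau$ if and only if an $F$-preserving channel maps $\rho'$ to $\tau'$.

(P2) A function $C$ with values in $[0,\infty]$ is nonincreasing under $I_r$-preserving channels if and only if $C(\rho)=E(\rho')$ for a function $E$ that is nonincreasing under $F$-preserving channels.

(P3) $R^s(\rho',F)=R^s(\rho,I_r)$ for every state $\rho$.

(P4) $D(\omega,F)\geq D(\mathcal{D}(\omega),I_r)$ for every state $\omega$ on $H'$ and every contractive distance $D$.

\emph{Proof.} (P1) If $\Lambda$ preserves $I_r$, then $\mathcal{V}\circ\Lambda\circ\mathcal{D}$ preserves $F$ and sends $\rho'$ to $\Lambda(\rho)'$. If $\Lambda'$ preserves $F$, then $\mathcal{D}\circ\Lambda'\circ\mathcal{V}$ preserves $I_r$, and it sends $\rho$ to $\tau$ whenever $\Lambda'(\rho')=\tau'$.

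(P2) Given $E$, the function $\rho\mapsto E(\rho')$ is monotone by (P1). Given $C$, we use the extension method of \cite{GourTomamichel} and set $E(\omega)=\sup_{\Lambda'}C\big(\mathcal{D}(\Lambda'(\omega))\big)$, where $\Lambda'$ runs over the $F$-preserving channels. These channels are closed under composition, so $E$ is monotone. Since $\mathcal{D}\circ\Lambda'\circ\mathcal{V}$ preserves $I_r$, we have $E(\rho')\leq C(\rho)$, and the identity channel attains this bound.

(P3) Applying $\mathcal{V}$ to a decomposition of $\rho$, or $\mathcal{D}$ to a decomposition of $\rho'$, gives a decomposition of the other state with the same $\lambda$.

(P4) For $\sigma\in F$, contractivity gives $D(\omega,\sigma)\geq D(\mathcal{D}(\omega),\mathcal{D}(\sigma))$, and $\mathcal{D}(\sigma)\in I_r$. $\square$

Property (P3) is false for $r=1$. A coherent state has $R^s(\rho,I_1)=\infty$ \cite{Johnston}, whereas $R^s(\rho',F)$ is finite because the fully separable states span all operators. In this respect the correspondence is stronger at the higher levels than for ordinary coherence.

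\emph{Example.} Let $3\leq r\leq d-1$, $|+\rangle=\frac1{\sqrt d}\sum_i|i\rangle$ and $|\Psi\rangle=V|+\rangle$. For any state $\omega$ on $H'$, put
\begin{equation*}
f=\langle+|\mathcal{R}(\omega)|+\rangle=\langle\Psi|\omega|\Psi\rangle+\frac1d\Tr(\Pi^\perp\omega).
\end{equation*}
Every $\sigma\in I_r$ has $\langle+|\sigma|+\rangle\leq r/d$. Hence $f\leq r/d$ on $P_{r+1}$, which strengthens the fidelity criterion $\langle\Psi|\omega|\Psi\rangle\leq r/d$. If $f\geq r/d$, then
\begin{equation}\label{example}
\mathcal{S}_\alpha^{d-r+1}(\omega)\geq\widetilde{E}_\alpha^{r+2}(\omega)\geq1-f^\alpha\Big(\frac rd\Big)^{1-\alpha}-(1-f)^\alpha\Big(1-\frac rd\Big)^{1-\alpha}.
\end{equation}
This follows from (\ref{chain}), (P4), and (A2) for the measurement $\{|+\rangle\langle+|,\mathbf{1}-|+\rangle\langle+|\}$, because $f^\alpha q^{1-\alpha}+(1-f)^\alpha(1-q)^{1-\alpha}$ is nondecreasing in $q\in[0,f]$. Both inequalities in (\ref{example}) are equalities for $\omega=\rho_f'$, where $\rho_f=f|+\rangle\langle+|+\frac{1-f}{d-1}(\mathbf{1}-|+\rangle\langle+|)$. Indeed, $\rho_{r/d}$ is the uniform mixture of the equal superpositions of $r$ levels, so it lies in $I_r$, and $\rho'_{r/d}$ attains the bound.

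\section{Optimality of the conversion}

The isometry $|i\rangle\mapsto|e_i\rangle$ uses only $d$ parties and maps coherence number faithfully to entanglement depth \cite{RegulaNJP}. We now show that a quantitative match requires one more party, whatever the local dimensions.

\emph{Theorem 4.} Let $d\geq3$ and $0<\alpha<1$, and let $T$ be an isometry from $H$ into an $N$-partite space. Suppose that the sets $F_1,\cdots,F_{d-1}$ are all taken from $\{P_n\}$ or all taken from $\{S_n\}$, and that
\begin{equation}\label{exact}
\max_{\sigma\in I_r}A_\alpha(\rho,\sigma)=\max_{\omega\in F_r}A_\alpha(T\rho T^\dagger,\omega)
\end{equation}
for every $\rho$ and every $1\leq r\leq d-1$. Then $N\geq d+1$.

\emph{Proof.} By (A1), $\rho\in I_r$ if and only if $T\rho T^\dagger\in F_r$. Each hierarchy is a chain, so $F_1\subsetneq\cdots\subsetneq F_{d-1}$, and none of these sets contains all states. Each hierarchy has at most $N-1$ such members, so $N\geq d$. Suppose that $N=d$. Then $F_1=P_1$ and $S_{N-1}\subseteq F_2\subseteq P_2$, and each $T|i\rangle$ is a product vector. We will use that, for an equal-weight superposition of $n$ levels and $r=1$, the left side of (\ref{exact}) is $\max_\sigma\frac1n\sum_i\sigma_{ii}^{1-\alpha}=n^{\alpha-1}$, the sum being over those levels.

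First consider two levels $i\neq l$, and let the factors of $T|i\rangle$ and $T|l\rangle$ be nonparallel at exactly $m$ sites. The state $T(|i\rangle+|l\rangle)/\sqrt2$ is a product if $m\leq1$, and otherwise it is entangled across every cut that separates two of these sites. It lies in $F_2\setminus F_1$, so $m=2$. Let $\lambda$ and $1-\lambda$ be its squared Schmidt coefficients. Mixing its two Schmidt product vectors with weights $q$ and $1-q$ gives a fully separable state with affinity
\begin{equation*}
\lambda q^{1-\alpha}+(1-\lambda)(1-q)^{1-\alpha}.
\end{equation*}
At $q=1/2$ this equals $2^{\alpha-1}$ and has derivative proportional to $2\lambda-1$. Hence (\ref{exact}) forces $\lambda=1/2$. Since $T|i\rangle\perp T|l\rangle$, their factors are orthogonal at one of the two sites. The reduced state at the other site is then the equal mixture of the two factors there, and $\lambda=1/2$ makes these orthogonal too.

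Next consider three levels. By the previous step, in suitable local bases and up to phases, $T|0\rangle,T|1\rangle,T|2\rangle$ are basis strings with pairwise Hamming distance $2$. Take the first string to be $0\cdots0$. The other two have supports of size two, and these supports must intersect. If they coincide, a state of coherence rank $3$ is mapped into $S_{N-1}\subseteq F_2$, which is impossible. Otherwise the strings read $000,110,101$ on three sites and agree elsewhere. After relabelling the first site, some equal-weight superposition of the three levels is mapped to $(|100\rangle+|010\rangle+|001\rangle)/\sqrt3$ times a product vector. This three-qubit vector is an eigenvector, with eigenvalue $4/9$, of the fully separable state \cite{Wei}
\begin{equation*}
\int_0^{2\pi}\frac{d\theta}{2\pi}\big(|\theta\rangle\langle\theta|\big)^{\otimes3},\qquad|\theta\rangle=\sqrt{2/3}\,|0\rangle+e^{\mathrm{i}\theta}\sqrt{1/3}\,|1\rangle.
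\end{equation*}
The right side of (\ref{exact}) is therefore at least $(4/9)^{1-\alpha}>3^{\alpha-1}$, a contradiction. $\square$

The qualitative conversion theorems of \cite{RegulaNJP,Hong} also cover nonorthogonal classical states. Theorem 1 has no such extension, since it would fail already for the fidelity at the lowest level.

\emph{Proposition 1.} Let $|\chi_0\rangle,\cdots,|\chi_{d-1}\rangle$ be linearly independent unit vectors in $H$. Suppose that an isometry $T$ into a multipartite space satisfies $\max_i|\langle\chi_i|\psi\rangle|=\max_\phi|\langle\phi|T|\psi\rangle|$ for all $|\psi\rangle$, where $|\phi\rangle$ runs over the product unit vectors. Then the $|\chi_i\rangle$ are orthogonal.

\emph{Proof.} Taking $|\psi\rangle=|\chi_i\rangle$ shows that each $T|\chi_i\rangle$ is a product vector. Fix $i$, and let $|z\rangle$ be obtained from $T|\chi_i\rangle$ by replacing one factor with an orthogonal unit vector. Every linear combination of $|z\rangle$ and $T|\chi_i\rangle$ is a product vector. For all $|\psi\rangle$ near $|\chi_i\rangle$, the maximum on the right is attained at $T|\chi_i\rangle$, which forces $\langle z|T|\psi\rangle=0$. By linearity, $\langle z|T=0$.

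If $\langle\chi_i|\chi_l\rangle\neq0$ for some $l\neq i$, the factors of $T|\chi_i\rangle$ and $T|\chi_l\rangle$ have nonzero overlap at every site. Then $\langle z|T|\chi_l\rangle=0$ for all such $|z\rangle$ makes them parallel at every site, contrary to linear independence. $\square$

\section{Conclusion}

In summary, the conversion $|i\rangle\mapsto|i,e_i\rangle$ preserves every quantifier defined by a contractive distance, at every level of the producibility and separability hierarchies. This turns the inequalities of \cite{Hong} into identities and extends the fidelity result of \cite{RegulaNJP} to all contractive distances. A fixed decoder exists exactly when $r\geq3$ or $(d,r)=(3,2)$. In these cases state convertibility, arbitrary monotones and the standard robustness also carry over. For $d\geq3$, no isometric conversion with fewer parties is exact. The decoder is a global operation, and Theorem 3 concerns the largest classes of free operations. We have not determined whether (P1) survives at the levels without a decoder, or how the correspondence behaves for many copies, and these are natural questions for further work.

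\appendix

\section{The proof of Lemma 3}

Adding zero rows and columns to $\Gamma$ changes neither $G$ nor $r$-local positivity, so we may assume $|\Gamma|=r$. Replacing $Y$ by $Y+\epsilon\mathbf{1}$ and letting $\epsilon\to0$, we may also assume $s>0$. The $\Gamma$ block of $Y$ is positive semidefinite with trace $t$, so $\mu:=rt-s\geq0$. Define
\begin{equation*}
\xi=\frac{\mu}{(r-1)^2},\qquad\eta=\frac{2\mu}{(r-1)(r-2)}.
\end{equation*}

\emph{Step 1.} We average over principal submatrices, a standard tool for locally positive matrices \cite{Blekherman}. Let $m\in\{r-1,r-2\}$, and let $L\subseteq\bar\Gamma$ have at most $r-m$ elements. For an $m$-element subset $J\subseteq\Gamma$, the vector
\begin{equation*}
\frac rm c_*\sum_{i\in J}|i\rangle+\sum_{j\in L}c_j|j\rangle
\end{equation*}
has at most $r$ nonzero entries, so $Y$ has nonnegative expectation in it. A uniformly random $J$ contains a given index with probability $\frac mr$, and a given pair with probability $\frac{m(m-1)}{r(r-1)}$. After averaging over $J$, the coefficient of $|c_*|^2$ is
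\begin{equation*}
s_m=\frac rmt+\frac{r(m-1)}{m(r-1)}(s-t)=s+\frac{(r-m)\mu}{m(r-1)},
\end{equation*}
and we obtain
\begin{equation}\label{A1}
\begin{pmatrix}s_m&g_L^\dagger\\ g_L&Y_L\end{pmatrix}\geq0,
\end{equation}
where the subscript denotes restriction to $L$. Note that $s_{r-1}=s+\xi$ and $s_{r-2}=s+\eta$.

For $m=r-1$, (\ref{A1}) gives $|g_j|^2\leq(s+\xi)Y_{jj}$. Summing over $j$ yields
\begin{equation}\label{A2}
\|g\|^2\leq(s+\xi)\beta.
\end{equation}
For $m=r-2$, the Schur complement of (\ref{A1}) shows that $Z=Y_{\bar\Gamma}-gg^\dagger/(s+\eta)$ is $2$-locally positive.

\emph{Step 2.} Since $|Z_{jl}|\leq\sqrt{Z_{jj}Z_{ll}}$, every vector $c$ satisfies
\begin{equation}\label{A3}
\Big|\sum_{j\neq l}\bar c_jZ_{jl}c_l\Big|\leq\sum_{j\neq l}\frac{|c_j|^2Z_{ll}+|c_l|^2Z_{jj}}2=\sum_j|c_j|^2\sum_{l\neq j}Z_{ll}.
\end{equation}
The matrix $B-t\mathbf{1}-gg^\dagger/(s+\eta)$ has the same off-diagonal entries as $Z$. Its $j$th diagonal entry is $Z_{jj}+\sum_{l\neq j}Y_{ll}$, which is at least $\sum_{l\neq j}Z_{ll}$. Hence (\ref{A3}) implies
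\begin{equation}\label{A4}
B\geq t\mathbf{1}+\frac{gg^\dagger}{s+\eta}.
\end{equation}

\emph{Step 3.} By the Schur complement, $G\geq0$ is equivalent to $B\geq gg^\dagger/(s+\beta)$. If $\beta\geq\eta$, this follows at once from (\ref{A4}). If $\beta<\eta$, it follows from (\ref{A4}) together with
\begin{align}
\|g\|^2\Big(\frac1{s+\beta}-\frac1{s+\eta}\Big)&\leq\frac{\beta}{s+\beta}\cdot\frac{(s+\xi)(\eta-\beta)}{s+\eta}\label{A5}\\
&\leq\frac{(s+\xi)\eta}{s+\eta}\nonumber\\
&\leq\frac{s+\mu}r=t.\label{A6}
\end{align}
Here, inequality (\ref{A5}) uses (\ref{A2}). Inequality (\ref{A6}) holds because
\begin{equation*}
(s+\mu)(s+\eta)-r(s+\xi)\eta=s^2+\frac{r-4}{r-2}\,s\mu+\frac{2(r^2-3r+1)}{(r-1)^3(r-2)}\,\mu^2.
\end{equation*}
For $r\geq4$ every term on the right is nonnegative, and for $r=3$ the right side equals $(s-\mu/2)^2$. $\square$

\section{The proof of item (R2)}

Let $d=3$. For each $j$, let $i<l$ be the other two indices and put
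\begin{equation*}
K_j=|i\rangle\langle i,e_i+e_j|-|l\rangle\langle l,e_l+e_j|.
\end{equation*}
Let $\mathcal{D}$ have the Kraus operators $V^\dagger,K_0,K_1,K_2$, together with $|i\rangle\langle i,z|$ for every basis vector $|i,z\rangle$ that appears in none of these four. Each basis vector is used once, so $\mathcal{D}$ is a channel, and $\mathcal{D}(\rho')=\rho$.

Take $|\phi\rangle=|a\rangle|b\rangle$ with $|\Gamma|\leq2$. Write $|a\rangle=\sum_i|i\rangle|a_i\rangle$ and $M=\mathcal{D}(|\phi\rangle\langle\phi|)$. Then $M_{ii}=\|a_i\|^2$ and, for $\{i,l,j\}=\{0,1,2\}$,
\begin{equation*}
M_{il}=\langle a_l,b|\Big(|1\rangle\langle0|^{(l)}\otimes|0\rangle\langle1|^{(i)}\otimes\sigma_z^{(j)}\Big)|a_i,b\rangle,
\end{equation*}
where superscripts label the qubits. Thus $|M_{il}|\leq n_{il}\|a_i\|\|a_l\|$, where $n_{il}$ is the modulus of the expectation in $|b\rangle$ of the factors that act on $\bar\Gamma$. For a $2$-locally positive $W$, put $y_i=\sqrt{W_{ii}}\,\|a_i\|$. Then
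\begin{equation}\label{B1}
\Tr(WM)\geq\sum_iy_i^2-2\sum_{i<l}n_{il}y_iy_l.
\end{equation}

If $|\Gamma|\leq1$, every pair $\{i,l\}$ meets $\bar\Gamma$. The operator on $\bar\Gamma$ is then $|1\rangle\langle0|$ or its adjoint, tensored with a contraction, so $n_{il}\leq1/2$. The right side of (\ref{B1}) is therefore nonnegative.

If $\Gamma=\{i,l\}$, let $p=\min\{|\langle0|b\rangle|^2,|\langle1|b\rangle|^2\}$. Then $n_{il}=1-2p$ and $n_{ij}=n_{lj}=\sqrt{p(1-p)}\leq\sqrt p$. The right side of (\ref{B1}) is at least
\begin{equation*}
(1-2p)(y_i-y_l)^2+2p(y_i^2+y_l^2)+y_j^2-2\sqrt p\,(y_i+y_l)y_j\geq\big[\sqrt p\,(y_i+y_l)-y_j\big]^2\geq0.
\end{equation*}
In both cases $M\in I_2$ by Lemma 1. $\square$

\section{The proof of item (R3)}

For $r=1$, the set $F$ contains the fully separable states, which span all operators on $H'$. A decoder would thus have only diagonal outputs, contradicting $\mathcal{D}(\rho')=\rho$.

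Let $r=2$ and $d\geq4$, and suppose that $\mathcal{D}$ is a decoder with Kraus operators $\{K_n\}$. Since $\mathcal{D}\circ\mathcal{V}$ is the identity channel, $K_nV=\kappa_n\mathbf{1}$ for some scalars $\kappa_n$. Hence $\sum_n\bar\kappa_nK_n=V^\dagger\sum_nK_n^\dagger K_n=V^\dagger$. The cross terms between the range of $V$ and its complement therefore vanish, and
\begin{equation}\label{C1}
\mathcal{D}(X)=V^\dagger XV+\mathcal{D}(\Pi^\perp X\Pi^\perp).
\end{equation}

Fix $j$, and let $\sigma_x^{(j)}$ flip qubit $j$. Define a channel on $H$ and a matrix by
\begin{equation*}
\mathcal{N}(X)=\mathcal{D}\big(\sigma_x^{(j)}VXV^\dagger\sigma_x^{(j)}\big),\qquad c_{il}=\langle i|\mathcal{N}(|i\rangle\langle l|)|l\rangle.
\end{equation*}
A Kraus decomposition of $\mathcal{N}$ shows that $(c_{il})$ is positive semidefinite, and $c_{ii}\leq1$.

Choose distinct $i,l\neq j$ and complex numbers $\zeta,w_0,\cdots,w_{d-1}$ of modulus $1$. Put $|w\rangle=\sum_nw_n|n\rangle$, $|x\rangle=w_i|i\rangle+w_l|l\rangle$ and $W=2\cdot\mathbf{1}-|w\rangle\langle w|$. The matrix $W$ is $2$-locally positive. For $\epsilon>0$, consider
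\begin{align*}
|\phi_\epsilon\rangle&=\big(\mathbf{1}+\epsilon\bar\zeta\sigma_x^{(j)}\big)\big(V|x\rangle+2\epsilon\zeta w_j|j,\mathbf{0}\rangle\big)=V\big(|x\rangle+2\epsilon^2w_j|j\rangle\big)+\epsilon|h\rangle,\\
|h\rangle&=2\zeta w_j|j,\mathbf{0}\rangle+\bar\zeta\sigma_x^{(j)}V|x\rangle.
\end{align*}
Every qubit other than $i$ and $l$ factors out of $|\phi_\epsilon\rangle$, so its normalization lies in $S_{d-1}\subseteq F$. Also $V^\dagger|h\rangle=0$. By Lemma 1 and (\ref{C1}),
\begin{equation*}
0\leq\Tr\big[W\mathcal{D}(|\phi_\epsilon\rangle\langle\phi_\epsilon|)\big]=4\epsilon^4-8\epsilon^2+\epsilon^2\,\Tr\big[W\mathcal{D}(|h\rangle\langle h|)\big].
\end{equation*}
Letting $\epsilon\to0$ gives $\Tr[W\mathcal{D}(|h\rangle\langle h|)]\geq8$.

Now average this inequality over independent uniform phases $\zeta,w_0,\cdots,w_{d-1}$. The average over $\zeta$ removes the cross terms of $|h\rangle\langle h|$. The first term of $|h\rangle$ contributes $4$, because $W$ averages to $\mathbf{1}$. The second contributes the average of
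\begin{equation*}
4-\langle w|\mathcal{N}(|x\rangle\langle x|)|w\rangle,
\end{equation*}
which is $4-(2+c_{il}+c_{li})$. Hence $6-2\,\mathrm{Re}\,c_{il}\geq8$; that is, $\mathrm{Re}\,c_{il}\leq-1$ for all distinct $i,l\neq j$.

Since $d\geq4$, there are three indices different from $j$. The entries of the corresponding principal submatrix of $(c_{il})$ sum to at most $3-6<0$, contradicting positive semidefiniteness. $\square$

\end{document}
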